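# The Decidability Border of Bounded-Stage Safety Verification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounded-Stage Reachability (BSR) is the safety verification problem for shared memory programs, restricted to computations that split into $s$ stages with one writer each. We determine when the problem is decidable for recursive threads.

Our main result is that BSR is decidable for two pushdown threads, a case left open when the problem was introduced in 2014. More generally, consider the graph that records which recursive thread can read from which. BSR is decidable over this graph exactly if each strongly connected component has at most two threads. If the largest component has two threads, the problem is $\mathbf F_{\omega^\omega}$-complete. The proof draws the two stacks of a component in the plane and applies a Poincaré–Bendixson argument. Decidability persists in the presence of finite-state threads and of arbitrarily many recursive contributors.

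For one pushdown and any number of counters, BSR was known to be PSPACE-hard and in NEXP. We show that it is PSPACE-complete.

## 1 Introduction

We consider safety verification for shared memory programs with recursive threads. The problem is undecidable already for two such threads, so analyses have to restrict the computations they explore. Bounded context switching [18] limits how often control passes between threads. This gives decidability, but the threads can exchange only a bounded amount of information.

Atig, Bouajjani, Narayan Kumar, and Saivasan [4] proposed to limit only how often the *writer* changes. Within a stage, one thread writes, all threads may read, and context switches are free. The resulting problem, BSR, covers computations in which unboundedly much information flows in every direction.

Chini, Meyer, and Saivasan [11] asked which features of a program determine the cost of BSR, and they analyzed finite-state threads in detail. For recursive threads, even the coarse picture has two gaps, both going back to [4]. BSR is undecidable for two pushdowns and a counter. For two pushdowns alone it is not primitive recursive, and to our knowledge decidability has remained open. For one pushdown with counters, the known bounds are PSPACE-hardness and membership in NEXP.

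We close both gaps. The first result is part of a classification by the *dependency graph*, which has an edge between two recursive threads if the second can read a value that the first can write. Components are strongly connected components of this graph. Each row of the table allows any number of additional finite-state threads.

| Recursive threads | Known [4] | This paper |
|---|---|---|
| One pushdown and counters | PSPACE-hard, in NEXP | **PSPACE-complete** |
| Two pushdowns | Not primitive recursive | **Decidable, $\mathbf F_{\omega^\omega}$-complete** |
| Any number, largest component of size two | | **Decidable, $\mathbf F_{\omega^\omega}$-complete** |
| A component of size at least three | Undecidable for two pushdowns and a counter | **Undecidable over every such graph** |

A reader may miss values, so it sees a subword of what is written. This suggests using lossy channels. The obstacle is that stacks do not lose symbols, so a computation cannot be simulated in the order of time. We instead assemble it out of order, producing each push together with its pop and each write before its reads. This works if the part assembled so far always consists of boundedly many intervals.

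Planarity provides such an order. We draw the push–pop pairs of one thread above the time axis and those of the other below. Information then moves along curves that never cross. These curves can spiral, but they cannot recur in any more complicated way.

#### Related work

Replacing parts of a pushdown run by subword closures goes back to [4]. So do the lower bounds for two pushdowns and for counters, for which we include short proofs. Acyclic networks of pushdowns were shown decidable in a related model [5], and acyclic subword constraints over context-free languages are treated in [3]. The difficulty in our setting is that the constraints are cyclic.

The closest decidability result concerns the regular Post embedding problem of Chambart and Schnoebelen [9], which corresponds to a single cycle. From there we take the idea of cutting a solution into pieces that are processed forwards or backwards. The planar drawing of two stacks is the two-page book embedding [8]. The monotonicity of return maps is the classical lemma behind the Poincaré–Bendixson theorem [7]. Excluding losses by conserving length around a cycle is an idea from [2].

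Programs with one leader and arbitrarily many contributors were introduced by Hague [15] and studied further in [13,16,11,12]. Our treatment of contributors uses their first writes and the Copycat Lemma of [13].

## 2 Preliminaries

#### Programs

A *program* is a tuple $\mathcal A=(D,a^0,(P_p)_{p\in[1..t]})$. The memory is one cell over the finite domain $D$, with initial value $a^0$. A thread $P_p$ is a finite automaton with an initial state and a set of final states. A transition writes a value ($!a$), reads a value ($?a$, enabled if the cell holds $a$), or is internal.

A *recursive* thread, or pushdown, also has transitions that push or pop a symbol on its private, initially empty stack. A *counter thread* is a recursive thread that uses its stack as a counter with increment, decrement, and zero test.

Computations interleave the transitions of the threads. A *stage* is a computation in which at most one thread writes.

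> **Bounded-Stage Reachability** (BSR)
> **Input:** A program $\mathcal A$ and a number $s\ge1$ in unary.
> **Question:** Does a sequence of $s$ stages lead from the initial configuration to one in which all threads are in final states?

The *dependency graph* has the recursive threads as vertices. It has an edge $p\to q$, for $p\ne q$, if some value is written by a transition of $P_p$ and read by a transition of $P_q$.

#### Subwords and Lossy Channels

We write $u\sqsubseteq v$ if $u$ is obtained from $v$ by deleting letters. The sets of subwords and superwords of the words in $L$ are $L{\downarrow}$ and $L{\uparrow}$. A *lossy channel system* is a finite automaton with a FIFO queue from which symbols may vanish at any time. The class $\mathbf F_{\omega^\omega}$ of hyper-Ackermannian problems is defined in [19]. It is closed under elementary reductions.

We use four known facts.

- **(F1)** From a context-free grammar for $L$, finite automata for $L{\downarrow}$ and $L{\uparrow}$ can be computed in exponential time [6,14].
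- **(F2)** Control-state reachability in lossy channel systems is decidable [1] and lies in $\mathbf F_{\omega^\omega}$ [10,20].
- **(F3)** The *regular Post embedding problem* is $\mathbf F_{\omega^\omega}$-hard [9,10]. Given morphisms $u,v$ and a regular language $R$, it asks for $\pi\in R$ with $u(\pi)\sqsubseteq v(\pi)$.
- **(F4)** Consider $d$ linear equations in $r$ unknowns, with integer coefficients and constants of absolute value at most $a$. If there is a solution in $\mathbb N^r$, there is one with entries at most $r(da)^{2d+1}$ [17].

## 3 Recursive Threads

For a finite directed graph $G$ without self-loops, let $\mathrm{BSR}[G]$ be the restriction of BSR to programs whose dependency graph is a subgraph of $G$.

**Theorem 1.** *$\mathrm{BSR}[G]$ is decidable if and only if every component of $G$ has at most two vertices. If the largest component has exactly two vertices, the problem is $\mathbf F_{\omega^\omega}$-complete.*

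Section 3.1 gives the algorithm. It relies on an ordering lemma that is proven in Section 3.2. Section 3.3 contains the lower bounds.

### 3.1 Upper Bound

**Theorem 2.** *BSR is in $\mathbf F_{\omega^\omega}$ for programs whose dependency graph has no component with more than two threads.*

We first translate BSR into an intersection problem. We then describe the languages by finite graphs and search for a common word with a lossy channel system.

#### From Programs to Languages

A *schedule* fixes for each stage $i$ an *owner* $o(i)\in[1..t]$, which is the thread allowed to write, and the memory value $a_i$ at the end of the stage. We set $a_0=a^0$. We may assume $s\ge2$, since a single stage can be treated as two stages with the same owner.

A thread $p\ne o(i)$ is a *reader* of stage $i$ if some value is written by a transition of $P_{o(i)}$ and read by a transition of $P_p$.

Fix a schedule. We consider words $w_1\#\cdots\#w_s$ with *segments* $w_i\in D^*$. Segment $i$ has the owner and the readers of stage $i$.

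For each thread we define an automaton $A_p$ on such words. It simulates $P_p$, including its stack. It also stores the segment number $i$ and a *cache* value, which is set to $a_{i-1}$ when segment $i$ begins.

- A read $?a$ is enabled if the cache holds $a$.
- If $p=o(i)$, a write $!a$ sets the cache to $a$ and consumes either the letter $a$ or nothing. The segment may end only if the cache holds $a_i$.
- If $p\ne o(i)$, writes are disabled, and any letter of $D$ may be consumed at any time. A reader may copy a consumed letter to its cache.

The automaton accepts if $P_p$ is in a final state at the end of segment $s$. Its language $K_p$ has the following closure property.

**(C)** $K_p$ is closed under deleting letters from segments that $p$ does not read, and under inserting letters into segments that $p$ does not own.

**Lemma 3.** *The BSR instance is positive if and only if $\bigcap_pK_p\neq\emptyset$ for some schedule.*

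The proofs of this lemma and the next are in Appendix A.

#### Bands

A *band* is a triple $(T,q,q')$ with a left variable $x$ and a right variable $y$. Here $T$ is a finite directed graph with vertices $q,q'$. Its edges are labeled by pairs $(a,b)\in(D\cup\{\varepsilon\})^2$ with $|ab|\le1$. A path from $q$ to $q'$ with labels $(a_1,b_1),\dots,(a_n,b_n)$ assigns
$$x=a_1\cdots a_n,\qquad y=b_n\cdots b_1 .$$
Intuitively, $x$ is consumed while a piece of the stack is built, and $y$ while it is removed.

A *shape* is an expression $\alpha_1\#\cdots\#\alpha_s$, where the $\alpha_i$ are words over the variables of some bands and no variable occurs twice. It *generates* the words obtained by choosing a path for each band. It is *nested* if all its variables occur and are well bracketed, where the left variable of a band opens a bracket and the right variable closes it.

**Lemma 4.** *For each $p$, one can compute in elementary time a finite set of shapes that together generate exactly $K_p$. Each shape has at most $2s$ bands, with graphs of at most exponential size. If $P_p$ is recursive, the shapes are nested. If $P_p$ is finite-state, only left variables occur.*

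#### Assembling a Computation

A *task* consists of finitely many bands and constraints $\alpha\sqsubseteq\beta$, where $\alpha,\beta$ are words over $D$ and the variables. It is *solvable* if some choice of paths satisfies all constraints.

Fix one shape $\alpha^p_1\#\cdots\#\alpha^p_s$ for each thread. The *initial task* contains all their bands and the constraints
$$\alpha^p_i\sqsubseteq\alpha^{o(i)}_i\qquad\text{for each segment $i$ and each reader $p$ of $i$.}$$

We rewrite tasks by five rules.

- **Unfold.** Take a band $(T,q,q')$ with variables $x,y$ and an edge of $T$ from $r$ to $r'$ labeled $(a,b)$. Replace the band by $(T,q,r)$ and $(T,r',q')$, with fresh variables $x_1,y_1$ and $x_2,y_2$. Substitute $x_1ax_2$ for $x$ and $y_2by_1$ for $y$.
- **Erase.** Remove a band $(T,q,q)$ and delete its variables.
- **Match.** For $a\in D$, replace $\alpha a\alpha'\sqsubseteq\beta a\beta'$ by $\alpha\sqsubseteq\beta$ and $\alpha'\sqsubseteq\beta'$.
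- **Drop.** Remove a constraint whose left side is empty.
- **Lose.** Delete a letter from a right side.

In every task derived from the initial one, a variable occurs at most once on left sides and at most $t$ times in total.

**Lemma 5.** *If the initial task can be rewritten to the empty task, then $\bigcap_pK_p\ne\emptyset$.*

*Proof.* For each rule, a solution of the new task yields a solution of the old one. Hence the initial task is solvable. We obtain words $u^p\in K_p$ with $u^p_i\sqsubseteq u_i^{o(i)}$ whenever $p$ reads segment $i$. By (C), the word $u_1^{o(1)}\#\cdots\#u_s^{o(s)}$ lies in every $K_p$. ∎

For the converse, suppose the shapes generate a common word $w$, and fix paths that produce it. We call the edge occurrences on these paths *steps*. Each position of $w$ that holds a letter of $D$ is produced by one step of each thread. The step of the owner *writes* the position, and the steps of the readers *read* it.

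The next lemma is the only place where we use the assumption on the components.

**Lemma 6.** *There is a number $\kappa=s^{O(s)}$, computable from $s$, such that the steps can be partitioned into a sequence of groups with the following properties.*

1. *Each group has at most $\kappa$ steps.*
2. *On each band, the steps in any prefix of the sequence form at most $\kappa$ subpaths.*
3. *The step that writes a position belongs to the same group as any step that reads it, or to an earlier group.*

The *weight* of a task is the total number of its bands, constraints, and letters on left sides. Letters on right sides are not counted. Let $W=8st(\kappa+1)$.

**Lemma 7.** *If the shapes generate a common word, the initial task can be rewritten to the empty task through tasks of weight at most $W$.*

*Proof.* We process the groups of Lemma 6 in order. Between groups we maintain three invariants.

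- The bands of the task correspond to the maximal nonempty subpaths of unprocessed steps.
- Under these subpaths, both sides of a constraint spell the same interval of positions of $w$. A position appears as an explicit letter on a side exactly if the step producing it there has been processed.
- Each left side is a nonempty word of variables.

The initial task has weight at most $3st$. Erase and Drop establish the invariants.

To process a group, unfold all its steps. Every new letter on a left side reads some position. By Lemma 6(3), that position is an explicit letter on the right side of the same constraint, and we match the two. Finally, erase the bands whose subpaths are empty and apply Drop. This restores the invariants.

Between groups there are $b\le2st(\kappa+1)$ bands, by Lemma 6(2). By the third invariant there are at most $2b$ constraints and no letters on left sides. Each Unfold raises the weight by at most two, and no other rule raises it. So the weight never exceeds $6st(\kappa+1)+2\kappa\le W$. After the last group there are no bands, and hence no constraints. ∎

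*Proof of Theorem 2.* We build a lossy channel system that chooses a schedule and shapes and then simulates rewriting on tasks of weight at most $W$.

The control state stores the task without the letters on its right sides. With variable names taken from a fixed pool, this requires elementarily many states. The channel stores the complete right sides, with separators between them and a single end marker.

A rule is applied in one rotation of the channel. The system reads up to the end marker, writes the modified contents back, and only then writes a new end marker. It knows which variables and separators to expect, and it blocks if one is missing. If the end marker is lost, the rotation never ends. So in completed rotations only letters of $D$ are lost, and these losses are applications of Lose.

If the system reaches the empty task, the BSR instance is positive by Lemmas 5 and 3. If the instance is positive, the system reaches the empty task by Lemmas 3, 4, and 7. The construction is elementary, so (F2) completes the proof. ∎

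### 3.2 Ordering the Steps

It remains to prove Lemma 6. We derive it from a statement about curves in the plane.

**Definition 8.** A *flow* consists of at most $s$ disjoint open intervals of the real axis, called *gates*, and an injective partial map $f$ on their union $X$. Each gate has color 1 or 2. We require the following.

1. The domain of $f$ is a disjoint union of at most $4s$ open intervals. On each of them, $f$ is a decreasing homeomorphism onto an interval in a gate of the other color. These restrictions are the *branches*.
2. The *arc* of $x$ is the semicircle from $x$ to $f(x)$. It is drawn above the axis if $f(x)$ has color 1, and below otherwise. Distinct arcs on the same side are disjoint.

At each gate, all arcs arrive on one side of the axis and leave on the other. An *orbit with $\ell$ moves* is a sequence $x,f(x),\dots,f^\ell(x)$. Below, single points count as intervals.

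**Lemma 9.** *There is a computable $\kappa=s^{O(s)}$ such that every flow has a total preorder $\preceq$ on $X$ with the following properties.*

1. *Each equivalence class has at most $\kappa$ points.*
2. *Each set $\{y\mid y\preceq x\}$ is a union of at most $\kappa$ intervals.*
3. *We have $x\preceq f(x)$ whenever $f(x)$ is defined.*

*Example 10.* Take two gates and one branch in each direction. Their composition $g$ is an increasing map on the first gate. We order this gate from left to right where $g(x)>x$, and from right to left where $g(x)<x$. The direction may change arbitrarily often. But it changes only at fixed points, which no orbit passes, so the stretches between them can be ordered one after another.

If $g$ could be an irrational rotation, its orbits would be dense and no suitable order would exist. Planarity excludes this.

#### From Shapes to Flows

*Proof of Lemma 6 from Lemma 9.* Call a band of thread $p$ a *source* if none of its variables occurs in a segment read by $p$. Call it a *link* if one variable, its *input*, occurs in a segment read by $p$, and the other, its *output*, occurs in a segment owned by $p$. The remaining bands are *sinks*.

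Sources read no positions and sinks write none. Finite-state threads have no links. A link of $p$ is *inner* if the segment of its input is owned by a thread in the component of $p$.

We put the sources first and the sinks last. In between we go through the components in topological order. For each component, we take the links that are not inner, followed by the inner links.

All bands other than inner links are processed one after another, along their paths, with one step per group. Properties 1 and 2 are clear for these bands. Property 3 holds for reads by sinks because all writes come earlier. A link that is not inner reads from a finite-state thread or from an earlier component, and all writes of these threads have been processed. So Property 3 holds for its reads as well.

Now consider the inner links of a component, say with threads 1 and 2. Each step has a *slot* in the left variable and a slot in the right variable of its band. A slot holds a letter or $\varepsilon$. The shape of a thread orders the slots of that thread linearly.

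For each of the two threads, assign increasing real numbers to its slots, placing the slots of segment $i$ in $(i-1,i)$. We do so such that the two slots producing the same position of $w$ get the same number. For each thread, enclose the slots of its variables in pairwise disjoint open intervals, one per variable, inside the respective intervals $(i-1,i)$. Bands with empty paths are ignored.

The gates are the intervals $(i-1,i)$ with $o(i)\in\{1,2\}$, colored by their owner. For each inner link, choose a decreasing homeomorphism from its input interval to its output interval that maps the input slot of each step to its output slot. These maps, of which there are at most $4s$, are the branches of $f$.

Within a gate, all input intervals belong to one thread and all output intervals to the other. So $f$ is well defined and injective. The arcs above the axis come from thread 1 and those below from thread 2. Arcs on the same side are disjoint because the shapes are nested and the branches are decreasing. Hence we have a flow.

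Group and order the steps of the inner links by applying $\preceq$ to their input slots. These slots are distinct and are monotone along each path. So Properties 1 and 2 follow from Lemma 9.

For Property 3, let a step of an inner link read the position placed at $x$. If the writing step is not on an inner link, it has been processed before. Otherwise its input slot $x'$ satisfies $f(x')=x$, and so $x'\preceq x$. ∎

#### Return Paths

Fix a flow and an open interval $C$ inside a gate. A *return path* of $C$ from $x\in C$ to $y\in C$ is a curve made of finitely many arcs and closed pieces of the axis. It begins with the arc leaving $x$, ends with the arc entering $y$, and does not meet $C$ in between.

**Lemma 11.** *Let two return paths of $C$, from $x$ to $y$ and from $x'$ to $y'$, be disjoint outside $C$. Then $x<x'$ if and only if $y<y'$.*

*Proof.* Disjointness gives $x\ne x'$ and $y\ne y'$. Suppose $x<x'$ and $y'<y$.

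Take a compact subinterval of $C$ with the four points in its interior, and thicken it vertically to a rectangle. If the rectangle is thin enough, it meets the paths only in their four end pieces. The paths leave through one horizontal side and return through the other. Around the boundary, the four crossings therefore appear in the order $x,x',y,y'$.

By the Jordan curve theorem, two disjoint curves outside a rectangle cannot join alternating pairs of boundary points. The remaining case is symmetric. ∎

Apply the lemma to a whole gate. Since $f$ is injective, the orbits of two distinct points, followed until their first return, are disjoint outside the gate. So the map of first return is increasing. We obtain:

**(M)** The successive visits of an orbit to a gate form a monotone sequence.

#### Cores

A *cycle* is a sequence of branches $c=f_1,\dots,f_n$ that starts in a gate, passes through pairwise distinct gates, and returns to the first. We require the first gate to be the leftmost one on the cycle. There are at most $m=(4s+1)^s$ cycles.

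Let $g_c=f_n\circ\dots\circ f_1$. Colors alternate, so $n$ is even. Hence $g_c$ is an increasing homeomorphism between two open intervals of the first gate, which may be empty.

The cycle is *live* if $g_c^3$ is defined at some point. Its *core* is then the open interval
$$C_c=\operatorname{dom}g_c\cap\operatorname{ran}g_c .$$
By liveness, there is a point $z$ with $z,g_c(z)\in C_c$.

A point determines the branches that its orbit takes until it first returns to its gate. So distinct cores are disjoint. Let $Y$ be their union. For distinct cores, write $C\leadsto C'$ if the orbit of some point of $C$ has its next visit to $Y$ in $C'$.

**Lemma 12.**

1. *If $z$ and $g_c(z)$ lie in $C_c$, then $g_c(z)$ is the next visit to $Y$ after $z$.*
2. *Every orbit with $\lambda=4s(4s+1)$ moves meets $Y$.*
3. *The relation $\leadsto$ is acyclic.*

*Proof.* (1) Let $v$ be an intermediate point on the round from $z$ to $g_c(z)$. Since $g_c(z)\in\operatorname{dom}g_c$, the orbit continues along $c$. So it passes the first gate of $c$ before it returns to the gate of $v$. The former lies to the left of the latter. Hence $v$ is not in the domain of any $g_{c'}$.

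(2) Call a move *new* if it uses a branch for the first time on the orbit. There are at most $4s$ new moves. Domains of branches are intervals. So by (M), a move that is not new uses the same branch as the previous move from its gate.

Cut the orbit into $4s+1$ windows of $4s$ moves. One window contains no new move. In that window, each gate is always left by the same branch. Within fewer than $s$ moves, the orbit therefore reaches the first gate of a cycle $c$, which it follows for the rest of the window. It completes at least three rounds. So $c$ is live, and the point reached after the first round lies in $C_c$.

(3) Suppose $C=C^0\leadsto C^1\leadsto\dots\leadsto C^k=C$ is a simple cycle, with $k\ge2$. Take the $k$ witnessing orbits and join them by pieces of the axis inside $C^1,\dots,C^{k-1}$. This yields a return path of $C$, say from $x$ to $y$.

Let $C=C_c$ and $g=g_c$. The next visit to $Y$ after $x$ is in $C^1$, and the last visit before $y$ is in $C^{k-1}$. Part (1) therefore gives
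$$g(x)\notin C\qquad\text{and}\qquad g^{-1}(y)\notin C. \tag{$*$}$$

Choose $z$ with $z,g(z)\in C$. The round from $z$ to $g(z)$ is a second return path of $C$. By (1), it avoids the other cores. Like each witnessing orbit, it runs between consecutive visits to $Y$. It starts at a different point than any of them, since $x\ne z$ by $(*)$. As $f$ is injective, the two return paths are disjoint outside $C$.

Assume $x>z$; the other case is symmetric. Lemma 11 gives $y>g(z)$. Since $g$ is increasing, we have $g(x)>g(z)$ and $g^{-1}(y)>z$. By $(*)$, both $g(x)$ and $g^{-1}(y)$ then lie to the right of $C$.

In particular $g^{-1}(y)>x$, and so $y>g(x)$. Thus $y$ lies to the right of $C$, a contradiction. ∎

*Proof of Lemma 9.* Let $X_0=X\setminus\operatorname{ran}f$. This is a union of at most $5s$ intervals, and it is disjoint from $Y$.

We first define a linear order $\trianglelefteq$ on $X_0\cup Y$. It begins with $X_0$, from left to right. The cores follow in a topological order of $\leadsto$.

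Within a core $C_c$ we form *blocks*. These are the single fixed points of $g_c$ and the maximal intervals without fixed points. Blocks are ordered from left to right. On an interval block, $g_c(x)-x$ has constant sign. We order the block from left to right if the sign is positive, and from right to left otherwise. An increasing injection does not move a point onto or across a fixed point. Hence $r\trianglelefteq g_c(r)$ whenever both points lie in $C_c$.

For $x\in X$, let $\rho(x)$ be the first point of $x,f^{-1}(x),f^{-2}(x),\dots$ that lies in $X_0\cup Y$. By Lemma 12(2), it is reached within $\lambda$ moves. Define
$$x\preceq y\quad\text{if and only if}\quad\rho(x)\trianglelefteq\rho(y).$$

*Property 1.* A class lies on one orbit with at most $\lambda$ moves, so it has at most $\lambda+1$ points.

*Property 2.* The set $U=\{r\mid r\trianglelefteq\rho(x)\}$ is a union of at most $e=5s+m+1$ intervals. Indeed, at most one core is partly included, and it contributes at most two intervals. With $\Phi(V)=f(V)\setminus Y$, we have
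$$\{y\mid y\preceq x\}=\bigcup_{j=0}^{\lambda}\Phi^j(U).$$
Each application of $\Phi$ adds at most $4s+m\le e$ intervals. So $\kappa=(\lambda+1)^2e$ suffices.

*Property 3.* If $f(x)\notin Y$, then $\rho(f(x))=\rho(x)$. Otherwise $f(x)$ lies in a core $C_c$ and is the next visit to $Y$ after $r=\rho(x)$.

If $r$ lies in $X_0$ or in another core, then $r\trianglelefteq f(x)$ by construction. If $r\in C_c$, then by (M) the first return $g_c(r)$ lies in the closed interval between $r$ and $f(x)$, and hence in $C_c$. So $f(x)=g_c(r)$, and again $r\trianglelefteq f(x)$. ∎

### 3.3 Lower Bounds

In the reductions, a thread *sends* $b_1\cdots b_n$ by writing $b_1,\diamond,\dots,b_n,\diamond$. It *receives* the word by reading this sequence. Each transmission uses its own copy of the values, all different from $a^0$.

In every computation, the received word is then a subword of the sent word. If sender and receivers take turns, the word arrives intact within one stage.

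A *relay* receives a word and pushes it above a fresh stack marker. It then pops the word and sends it, which reverses it.

#### Two Threads

**Proposition 13.** *If $G$ has a cycle of length two, then $\mathrm{BSR}[G]$ is $\mathbf F_{\omega^\omega}$-hard, already for $s=2$.*

*Proof.* We reduce from the problem in (F3). Thread 1 guesses $\pi\in R$, pushes it, and sends $v(\pi)$. Thread 2 is a relay. Thread 1 then pops $\pi$ and has to receive the reversal of $u(\pi)$.

If both threads terminate, the word $x$ stored by the relay satisfies $u(\pi)\sqsubseteq x\sqsubseteq v(\pi)$. Conversely, a solution $\pi$ yields a computation with two stages in which $x=u(\pi)$. ∎

#### Undecidability

**Proposition 14.** *If $G$ has a component with $n\ge3$ vertices, then $\mathrm{BSR}[G]$ is undecidable, already for $s=3n$.*

*Proof.* The component contains edges $q\to p\to r$ with $q\ne r$. Otherwise every vertex would have a single neighbor in the component, and the component would have two vertices.

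Let $\gamma_1$ be the closed walk that starts in $p$ and goes twice around a simple cycle ending with $q\to p$. Let $\gamma_2$ be a simple cycle starting with $p\to r$. We place a relay at every intermediate stop of these walks. The walk $\gamma_1$ has an odd number of intermediate stops, so it returns a word reversed.

We reduce from halting on the empty input for a deterministic Turing machine. A *row* is a configuration on finitely many tape cells, followed by an end symbol. Let $\tau$ map a sequence of non-halting rows to the sequence of their successors, provided the head stays on the given cells. It preserves lengths and is computed by a finite transducer.

Thread $p$ does the following.

1. It guesses an initial row $z$, sends it along $\gamma_1$, and pushes $|z|$ tokens. It then guesses a sequence $x$ of non-halting rows, pushes $x$, and continues the same transmission with $\tau(x)$.
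2. It serves as the relay in the middle of $\gamma_1$.
3. It guesses a halting row $h$, pushes it, and sends $|h|$ tokens along $\gamma_2$.
4. It pops $xh$ while receiving its reversal from $\gamma_1$.
5. It pops the $|z|$ tokens while receiving as many from $\gamma_2$.

If all threads terminate, then $xh\sqsubseteq z\,\tau(x)$ and $|z|\le|h|$. Since $|\tau(x)|=|x|$, this forces $xh=z\,\tau(x)$. So $xh$ begins with an initial row, every later row is the successor of the preceding one, and the last row is halting.

Conversely, take a halting computation $xh$ on sufficiently many cells. Forward it along $\gamma_1$ until it reaches the last relay $q$. Let $p$ send the tokens to $r$. This is possible because $r\neq q$, so $r$ has completed all its relay duties on $\gamma_1$. Then let $q$ deliver its word, and finally forward the tokens along $\gamma_2$. Each edge of the two walks takes one stage. ∎

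Theorem 1 follows from Theorem 2 and Propositions 13 and 14.

## 4 One Pushdown and Counters

We now let $P_1$ be a pushdown and all other threads be counter threads. This includes finite-state threads. The dependency graph is arbitrary.

**Theorem 15.** *BSR for one pushdown and any number of counter threads is PSPACE-complete.*

#### Upper Bound

Let $n$ be the size of the input. We guess a schedule and use Lemma 3. The automata $A_p$ have polynomial size, and for $p\ge2$ they are counter automata. The main step is to bound the length of a shortest common word.

A *weighted automaton* is a finite automaton with $\varepsilon$-transitions whose transitions carry weights in $\{-1,0,1\}^d$. A run is *balanced* if its weights sum to zero.

**Lemma 16.** *Let $p\ge2$ and $w\in K_p$. There is a weighted automaton with $2^{\mathrm{poly}(n)}$ states and $d=s$ that has a balanced accepting run on $w$. All its balanced accepting runs read words of $K_p$, and its $\#$-transitions have weight zero.*

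The proof is in Appendix B.

**Lemma 17.** *If $\bigcap_pK_p$ is nonempty, it contains a word of length $2^{\mathrm{poly}(n)}$.*

*Proof.* Take $w$ in the intersection. Let $N$ be the product of the automata from Lemma 16, with weights of dimension $d\le st$. Fix a balanced accepting run of $N$ on $w$, and a shape for $K_1$ with paths that generate $w$. Apart from its $\#$-transitions, the run splits into one part per variable.

For each band, form the product of its graph with two copies of $N$. One copy reads the left variable forwards, and the other reads the right variable backwards. The fixed path and the two parts of the run combine to a path in this product. Keep the end points of these paths and use them to chain the products together.

We obtain a weighted graph with $M=2^{\mathrm{poly}(n)}$ vertices and a balanced path from its first to its last end point. Conversely, every such path gives a word that is generated by the shape and has a balanced accepting run in $N$. This word lies in $\bigcap_pK_p$ and has at most one letter of $D$ per edge of the path.

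It remains to shorten the path. Cut it at the first occurrence of each vertex, and remove simple cycles from each part until the part is simple. The remaining path has at most $M^2$ edges and visits the same vertices. So each removed cycle can be reinserted any number of times.

The removed cycles have at most $(2M+1)^d$ different weights. Restoring balance is a solvable system of $d$ equations with one unknown per weight. All coefficients and constants have absolute value at most $M^2$. By (F4), there is a solution with entries $2^{\mathrm{poly}(n)}$, and this gives a balanced path of length $2^{\mathrm{poly}(n)}$. ∎

Let $\ell$ be the bound of Lemma 17. If a counter automaton accepts a word of length at most $\ell$, it does so with counter values polynomial in $n$ and $\ell$. To see this, take the product with the word, let the automaton empty its counter at the end, and consider a shortest accepting run. For each positive level, record the last state at that level before a highest point and the first one after it. If two levels gave the same pair, the run could be shortened.

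We may thus cap the counters. The product of $A_2,\dots,A_t$ becomes a finite automaton $B$ whose states have polynomially many bits.

Take a grammar for $K_1$ in Chomsky normal form. We guess a derivation from the top, using triples $(r,A,r')$ which assert that the nonterminal $A$ derives a word leading $B$ from $r$ to $r'$. Terminal rules are checked by reachability in $B$. If the child with the shorter yield is always expanded first, at most $\log_2\ell+1$ triples are pending. So the search needs polynomial space, and Savitch's theorem gives membership in PSPACE.

#### Lower Bound

Hardness is due to [4]. For a short proof, we reduce from the PSPACE-complete problem of whether finite automata $B_1,\dots,B_k$ accept a common word.

One counter thread sends a word $w$ and counts up to $k|w|$. Thread $j$ receives some $w_j\sqsubseteq w$, checks that $B_j$ accepts it, and counts its length. In $k$ further stages, thread $j$ sends $|w_j|$ tokens back. The first thread must receive $k|w|$ tokens in total. This is possible exactly if $w_j=w$ for all $j$, which completes the proof of Theorem 15.

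## 5 Conclusion

We have shown that a bound on the stages makes safety verification decidable exactly over those dependency graphs in which at most two recursive threads depend on each other. The reason is that two stacks can be drawn in the plane. The cost is hyper-Ackermannian as soon as two pushdowns depend on each other, and polynomial space for one pushdown with counters.

We have not determined the exact complexity over acyclic graphs. We also leave open a joint classification that distinguishes counters from pushdowns at every vertex.

#### Extension of the Model

Our method also combines BSR with leader contributor reachability, the other problem studied in [11]. Add a recursive *contributor* thread to the program, and ask whether the original threads can reach final states with the help of some number of copies of it. Contributors may read and write at any time. They count neither towards the stages nor towards the dependency graph.

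**Theorem 18.** *Theorem 2 remains true in the presence of contributors.*

The proof is in Appendix C. With one original thread, the stage bound imposes no restriction, and the problem is the one shown decidable by Hague [15]. Theorem 18 extends decidability to two recursive leaders that exchange the write permission a bounded number of times.

## A Proofs for Section 3.1

### Proof of Lemma 3

Given a computation, take its schedule and let $w_i$ list the values written in stage $i$. The owner consumes every letter it writes, and the readers copy every letter. So their caches follow the memory. Any other thread can read in stage $i$ only before the first write, when the memory still holds $a_{i-1}$. Hence every $A_p$ accepts $w_1\#\cdots\#w_s$.

Conversely, take accepting runs on a common word and consider segment $i$. Let the owner write $b_1,\dots,b_n$ there, and set $b_0=a_{i-1}$. Cut each run on this segment at its cache updates. We number the resulting *pieces* as follows.

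- The first piece of every run has number $0$.
- The owner's piece after its $j$-th write has number $j$.
- A reader's piece after copying a letter has number $j$ if the owner consumed that letter with its $j$-th write.

The numbers increase along each run, and a piece with number $j$ reads only $b_j$.

We execute rounds $j=0,\dots,n$. In round $j$, the owner first writes $b_j$, unless $j=0$. Then all pieces with number $j$ are executed. This is a stage, and it ends with memory value $b_n=a_i$. Concatenating the stages gives the required computation. ∎

### Proof of Lemma 4

Let $P_p$ be finite-state. Choose the $s-1$ transitions on $\#$ and the accepting state of a run of $A_p$. This fixes the end states for each segment. Each segment becomes the left variable of one band. Its graph is $A_p$ without the $\#$-transitions, with labels $(a,\varepsilon)$.

Let $P_p$ be recursive. Take a grammar for $K_p$ in Chomsky normal form, with start symbol $S$. For a nonterminal $B$, let $L_B$ be the set of words without $\#$ that it derives. By (F1), we obtain an automaton $N_{B,i}$ for $L_B{\downarrow}$ if $p$ owns segment $i$, and for $L_B{\uparrow}$ otherwise.

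For $i<j$, the graph $T_{i,j}$ contains the nonterminals as vertices. For each rule $A\to BC$ we add two gadgets, attached by edges labeled $(\varepsilon,\varepsilon)$.

- A fresh copy of $N_{B,i}$ leads from $A$ to $C$, with its letters in the left component.
- A fresh copy of the reversal of $N_{C,j}$ leads from $A$ to $B$, with its letters in the right component.

If $A\Rightarrow^*uA'v$ with $u,v\in D^*$, then a path from $A$ to $A'$ assigns the pair $(u,v)$. Conversely, every pair assigned by a path from $A$ to $A'$ arises from such a derivation by deleting letters in owned segments and inserting letters in the others.

We define shapes of type $(A,i,j)$ by induction. Let $x,y$ be the variables of a fresh band $(T_{i,j},A,A')$.

- If $j=i+1$ and $A'\to\#$ is a rule, then $x\#y$ is such a shape.
- If $A'\to BC$ is a rule and $i<l<j$, then $x\,\sigma\,\sigma'\,y$ is such a shape, for any $\sigma$ of type $(B,i,l)$ and $\sigma'$ of type $(C,l,j)$.

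The shapes of type $(S,1,s)$ are nested and have $2s-3$ bands. By (C) and the description of the paths above, they generate only words of $K_p$.

To see that they generate all of $K_p$, take a derivation tree. Descend from the root as long as one child contains all the markers $\#$ of the current subtree. This descent gives the path of the outermost band. It ends at a rule $A'\to\#$ or at a rule $A'\to BC$ where both children contain markers. In the second case, continue with both children by induction. ∎

## B Proofs for Section 4

### Proof of Lemma 16

Fix an accepting run of $A_p$ on $w$. Let $Z$ be the set of segments in which it performs a zero test.

For states $q,q'$ of segment $i$, let $X_{q,q'}\subseteq D^*$ contain the words that take $A_p$ from $q$ to $q'$, and its counter from $0$ to $0$, without a zero test. Such a run can be executed from any counter value. The language has a grammar of polynomial size. By (F1), take an automaton for $X_{q,q'}{\downarrow}$ if $p$ owns segment $i$, and for $X_{q,q'}{\uparrow}$ otherwise.

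The weighted automaton passes through three copies of the states of each segment. In each copy, it can go from $q$ to $q'$ through the automaton just chosen. In addition:

- the first copy has the decrements of $A_p$;
- the second copy has the zero tests, provided $i\in Z$;
- the third copy has the increments.

An increment in segment $j$ adds $1$ to all coordinates $i>j$. A decrement in segment $j$ subtracts $1$ from all coordinates $i\ge j$. So these weights sum, in coordinate $i$, to the counter value in the second copy of segment $i$. This is the least value in that segment.

For each $i\notin Z$, we add an $\varepsilon$-loop at the initial state that subtracts $1$ from coordinate $i$. All other weights are zero.

In a balanced run, the least value of each segment is therefore nonnegative, and it is zero for $i\in Z$. Replace each passage through a closure automaton by a corresponding run for $X_{q,q'}$. This gives an accepting run of $A_p$. By (C), the word read by the balanced run also lies in $K_p$.

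Finally, consider the fixed run on $w$. In each segment, keep the decrements that reach a new minimum, the zero tests, and the increments that are not undone within the segment. They occur in this order. The parts between them are runs for sets $X_{q,q'}$. With suitable numbers of $\varepsilon$-loops, we obtain a balanced accepting run on $w$. ∎

## C Proofs for Section 5

### Proof of Theorem 18

We use schedules with $2(s+|D|)$ segments in which the owner changes at most $s-1$ times. A schedule now also fixes sets $S_i\subseteq D$, the values that contributors may write in segment $i$. We require $S_i=\emptyset$ or $a_i\in S_i$.

For each $c\in\bigcup_iS_i$, we add a copy $Q_c$ of the contributor that reads all segments and owns none. The automata of Section 3.1 are changed as follows.

- In segment $i$, every automaton may set its cache to a value in $S_i$ without consuming a letter. We call this a *silent update*.
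- In segment $i$, thread $Q_c$ may execute writes of values in $S_i$. They act as silent updates.
- Before the first segment $i$ with $c\in S_i$, thread $Q_c$ must stop in a state with an outgoing transition $!c$. Its automaton then accepts any contents of the remaining segments.

Property (C) still holds, and the new threads have no links. So the proof of Theorem 2 decides whether the languages intersect. It remains to establish the analogue of Lemma 3.

Given a computation, cut it at the stage boundaries and immediately before the first contributor write of each value. Cut each part once more after its last contributor write, if there is one, and pad with empty parts. Let $S_i$ contain the values written by contributors in part $i$, and let $w_i$ list the owner's writes.

Let $Q_c$ follow the first contributor that writes $c$, up to that write. All caches follow the memory, except that threads which neither own nor read a segment ignore the owner's writes. Then all automata accept the word with segments $w_i$.

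Conversely, take accepting runs on a common word. For the moment, allow *free writes* of values in $S_i$ during segment $i$, performed by no thread. We use the pieces and rounds from the proof of Lemma 3.

A piece that follows a silent update is assigned to the round of the preceding piece. It is executed after all numbered pieces of that round, respecting the order of its own thread. It comes directly after a write of its cache value. This is the write of $Q_c$ if that write caused the update, and a free write otherwise.

If $S_i\ne\emptyset$, we end the segment with a free write of $a_i$. If $S_i=\emptyset$, there are no silent updates, and the segment ends with $a_i$ as before.

Finally, for each free write of a value $c$, add a contributor that repeats every transition of $Q_c$ immediately after $Q_c$ takes it. The repetitions are enabled and leave the memory unchanged. The new contributor is ready to write $c$ before any free write of $c$ occurs, so it can perform this write. We obtain a computation with finitely many contributors and at most $s$ stages of the original threads. ∎
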